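\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nothing}[thm]{}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Higher cohomology of divisors and thickenings of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The aim of this note is to give a short and elementary proof of the theorem of de Fernex, K\"uronya and Lazarsfeld that detects ampleness through the growth of higher cohomology.

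Consider an irreducible complex projective variety $X$ of dimension $d \ge 1$. The cohomology groups of the multiples $mL$ of a Cartier divisor have dimension $O(m^d)$, and when $L$ is ample the higher ones vanish for $m \gg 0$. The main theorem of \cite{dFKL} is a strong converse: after a small perturbation, a divisor that is not ample has a higher cohomology group of the largest possible order of growth.

\begin{theoremalpha}[de Fernex--K\"uronya--Lazarsfeld]\label{thm:A}
Let $A$ be a very ample divisor on $X$, and let $L$ be a Cartier divisor that is not ample. Then there exist an index $i > 0$ and a number $t_0 > 0$ with the following property. For every rational $t \in (0,t_0)$ there is a constant $c = c(L,A,t) > 0$ such that
\[
h^i\big(X, \OO_X(m(L-tA))\big) \ \ge \ c \cdot m^d
\]
for infinitely many positive integers $m$ with $mt$ integral.
\end{theoremalpha}

The result is often phrased in terms of K\"uronya's asymptotic cohomological functions
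\[
\hhat^i(L) \ = \ \limsup_{m \to \infty} \frac{h^i\big(X,\OO_X(mL)\big)}{m^d/d!},
\]
which extend to continuous functions on $N^1(X)_\R$ by \cite{Kur}.

\begin{corollaryalpha}[\cite{dFKL}]\label{cor:B}
\textup{(i)} Let $L$ be a Cartier divisor and $A$ a very ample divisor. If $\hhat^i(L-tA) = 0$ for all $i > 0$ and all small rational $t > 0$, then $L$ is ample.

\textup{(ii)} The ample cone is the interior of the subset of $N^1(X)_\R$ on which $\hhat^i$ vanishes for every $i > 0$.
\end{corollaryalpha}

The proof in \cite{dFKL} passes to the normalization and argues by induction on dimension, using a spectral sequence attached to a growing number of very general members of $|A|$. Its geometric input is an estimate for the base ideals of a non-nef divisor, which rests on resolution of singularities and on the global generation and subadditivity theorems for asymptotic multiplier ideals. The only other proof we know is Murayama's \cite[Theorem B]{Mur}, which extends the criterion to arbitrary fields. It follows the same outline, and in positive characteristic it uses test ideals and the gamma construction.

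None of these tools is needed here, because we look for the cohomology directly on a curve. Suppose that $(D \cdot C) < 0$, and let $I$ be the ideal of the curve $C$. Riemann--Roch on the thickening of $C$ defined by $I^p$ gives
\[
h^1\big((\OO_X/I^p)(mD)\big) \ \ge \ c_1\, m p^{d-1} - c_2\, p^d
\]
with $c_1, c_2 > 0$. This is of order $m^d$ when $p = \delta m$ and $\delta > 0$ is small. To carry this cohomology over to $X$, we take equations $s_1, \dots, s_r$ of $C$ and form the Koszul complex of $s_1^p, \dots, s_r^p$. The essential feature is that \emph{the ranks of its terms do not depend on $p$}. Hence one of a fixed finite list of small perturbations of $D$ has higher cohomology of order $m^d$.

This much proves Corollary~\ref{cor:B}(i), the form in which the result is established in the body of \cite{dFKL}. Theorem~\ref{thm:A} says somewhat more, since a single index has to work for \emph{all} small $t$. That follows from a second application of the same Koszul estimate, to sections with no common zero.

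Several ingredients are borrowed. The device of subtracting $pA$ from $mL$ with $p$ proportional to $m$ comes from \cite{Kur} and \cite{dFKL}, and the latter also starts from a negative curve. Chasing cohomology through a complex that is exact only off a curve is a technique of Gruson, Lazarsfeld and Peskine \cite{GLP} (cf.\ \cite[Appendix B]{PAG}). Trading the powers of an ideal for the powers of its generators is familiar from local cohomology. The last step is an asymptotic version of Mumford's lemma on the persistence of regularity (cf.\ \cite[Theorem 1.8.5]{PAG}, \cite[Lemma 3.2]{Tot}).

Section 0 lists the facts that we quote. Section 1 contains the two estimates described above, and Section 2 combines them.

\setcounter{section}{-1}

\section{Conventions and standard facts}

\begin{nothing}
Varieties and curves are reduced and irreducible, and divisors are Cartier. A $\Q$-divisor is a rational linear combination of divisors, and similarly for $\R$. Throughout, $X$ is a complex projective variety of dimension $d \ge 1$, with arbitrary singularities. We abbreviate $\dim H^i(X,\FF)$ to $h^i(\FF)$, and $h^i(\OO_X(M))$ to $h^i(M)$. The cohomology of a coherent sheaf vanishes in degrees above the dimension of its support.
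\end{nothing}

\begin{nothing}\label{fact:nef}
The sum of a nef $\R$-divisor and an ample $\R$-divisor is ample \cite[Corollary 1.4.10]{PAG}. So if $L$ is not ample, $A$ is ample and $t > 0$, then $L - tA$ has negative degree on some curve.
\end{nothing}

\begin{nothing}\label{fact:RR}
We use Riemann--Roch in two forms \cite[Theorem 1.1.24]{PAG}. If $E$ is a divisor on a projective variety $Y$, then $\chi(\OO_Y(pE))$ is a polynomial in $p$ of degree at most $\dim Y$. If $\FF$ is a coherent sheaf on a curve $C \subseteq X$ and $M$ is a divisor on $X$, then
\[
\chi(\FF(M)) \ = \ \chi(\FF) + \operatorname{rank}(\FF) \cdot (M \cdot C).
\]
\end{nothing}

\begin{nothing}\label{fact:powers}
We also use two facts about powers of ideals. If $(R,\mm)$ is a Noetherian local ring, then for $p \gg 0$ the length of $R/\mm^p$ is a polynomial in $p$ of degree $\dim R$ \cite[Chapter 11]{AM}. If $Y \to X$ is the blow-up of a non-zero ideal $I$, with $I \cdot \OO_Y = \OO_Y(-E)$, then for $p \gg 0$ one has $H^i(X,I^p) \cong H^i(Y,\OO_Y(-pE))$ for all $i$. The latter is a consequence of Serre's theorems for the relatively ample divisor $-E$ \cite[Lemma 5.4.24]{PAG}.
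\end{nothing}

\begin{nothing}\label{fact:Kur}
For a $\Q$-divisor $D$, the number $\hhat^i(D)$ is computed by letting $m$ run over the multiples of any positive integer that clears the denominators of $D$. It depends only on the numerical class of $D$, and it extends continuously to $N^1(X)_\R$ \cite{Kur}. These facts give meaning to Corollary~\ref{cor:B}. They are not used in the proof of Theorem~\ref{thm:A}.
\end{nothing}

\section{Two lemmas on ideals of curves}

In this section we prove one upper bound and one lower bound for cohomology. The sections in the first lemma need not form a regular sequence.

\begin{lem}\label{lem:koszul}
Let $B$ be a divisor on $X$, and let $J \subseteq \OO_X$ be the ideal generated by $r \ge 1$ sections of $\OO_X(B)$. Assume that the zero set $Z$ of $J$ is empty or has dimension at most one. Then for every divisor $M$ and every $i \ge 1$,
\[
h^i\big(J(M)\big) \ \le \ \sum_{j=1}^r \binom{r}{j}\, h^{i+j-1}(M - jB).
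\]
\end{lem}

\begin{proof}
Consider the Koszul complex of the given sections, twisted by $M$:
\[
0 \lra K_r \lra \cdots \lra K_1 \lra K_0, \qquad K_j = \OO_X(M-jB)^{\oplus \binom{r}{j}}.
\]
It is exact wherever one of the sections is non-zero, so its homology sheaves are supported on $Z$. For $1 \le j \le r$ let $N_j$ be the image of $K_j \to K_{j-1}$, and put $N_{r+1} = 0$. Thus $N_1 = J(M)$.

The kernel of the surjection $K_j/N_{j+1} \to N_j$ is the $j$-th homology sheaf, which has no cohomology in degrees $\ge 2$. For $q \ge 1$ this surjection therefore induces a surjection on $H^q$, and
\[
h^q(N_j) \ \le \ h^q(K_j/N_{j+1}) \ \le \ h^q(K_j) + h^{q+1}(N_{j+1}).
\]
Apply this successively for $j = 1, \dots, r$, with $q = i+j-1$.
\end{proof}

\begin{lem}\label{lem:curve}
Let $C \subseteq X$ be a curve with ideal sheaf $I$. There are constants $a, b > 0$ such that
\[
h^1\big((\OO_X/I^p)(M)\big) \ \ge \ -a\,(M \cdot C)\, p^{d-1} - b\, p^d
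\]
for every $p \ge 1$ and every divisor $M$ with $(M \cdot C) \le 0$.
\end{lem}

\begin{proof}
The sheaf $\OO_X/I^p$ has a filtration whose quotients are the $\OO_C$-modules $I^n/I^{n+1}$ with $0 \le n < p$. The sum $\ell_p$ of their ranks is the length of $R/\mm^p$, where $(R,\mm)$ is the local ring of $X$ at the generic point of $C$. As $\OO_X/I^p$ has only $H^0$ and $H^1$ after any twist, \ref{fact:RR} gives
\[
h^1\big((\OO_X/I^p)(M)\big) \ \ge \ -\chi\big((\OO_X/I^p)(M)\big) \ = \ -\ell_p\,(M \cdot C) - \chi(\OO_X/I^p).
\]
Since $\dim R = d-1$ and every $\ell_p$ is positive, \ref{fact:powers} shows that $\ell_p \ge a p^{d-1}$ for some $a > 0$.

It remains to find $b$ with $\chi(\OO_X/I^p) \le b p^d$. If $d = 1$, then $I = 0$ and this is clear. Otherwise blow up $I$. In the notation of \ref{fact:powers},
\[
\chi(\OO_X/I^p) \ = \ \chi(\OO_X) - \chi\big(\OO_Y(-pE)\big) \qquad \text{for } p \gg 0,
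\]
and the right side is a polynomial in $p$ of degree at most $d$.
\end{proof}

\section{The characterization of ample divisors}

We now prove the statements of the Introduction. Fix a very ample divisor $A$ and a $\Q$-divisor $L$ on $X$. For rational $t$, set
\[
f_i(t) \ = \ \limsup_{m = n!,\ n \to \infty} \frac{h^i\big(m(L-tA)\big)}{m^d}.
\]
We let $m$ run through the factorials so that any given denominator is eventually cleared. Note that $f_i = 0$ for $i > d$.

\begin{thm}\label{thm:main}
If $L$ is not ample, then there are $i > 0$ and $t_0 > 0$ such that $f_i(t) > 0$ for every rational $t \in (0,t_0)$.
\end{thm}

\noindent This contains Theorem~\ref{thm:A}: take any $c$ with $0 < c < f_i(t)$.

We first produce cohomology for some arbitrarily small values of $t$.

\begin{lem}\label{lem:some}
If $L$ is not ample, then for every $\eps > 0$ there are an index $i > 0$ and a rational $u \in (0,\eps)$ with $f_i(u) > 0$.
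\end{lem}

\begin{proof}
Fix a rational $t \in (0,\eps)$. By \ref{fact:nef} there is a curve $C$ such that
\[
\gamma \ = \ -\big((L-tA) \cdot C\big) \ > \ 0.
\]
Let $I$ be its ideal, and let $a, b$ be the constants of Lemma~\ref{lem:curve}. Choose $k \ge 1$ and global sections $s_1, \dots, s_r$ generating $I(kA)$. (If $I = 0$, take $r = 1$ and $s_1 = 0$.)

The sections $s_1^p, \dots, s_r^p$ of $\OO_X(pkA)$ generate an ideal $J_p \subseteq I^p$ with zero set $C$. The kernel of $\OO_X/J_p \to \OO_X/I^p$ is supported on $C$, so its twists have no $H^2$. Hence for every divisor $M$,
\begin{align*}
h^1\big((\OO_X/I^p)(M)\big) \ &\le \ h^1\big((\OO_X/J_p)(M)\big) \\
&\le \ h^1(M) + h^2\big(J_p(M)\big) \\
&\le \ \sum_{j=0}^r \binom{r}{j}\, h^{j+1}(M - jpkA),
\end{align*}
the last step being Lemma~\ref{lem:koszul} with $i = 2$.

Fix a rational $\delta > 0$, and take $M = m(L-tA)$ and $p = \delta m$, where $m$ is a large factorial. By Lemma~\ref{lem:curve} the left side is at least $\delta^{d-1}(a\gamma - b\delta)\, m^d$. Dividing by $m^d$ and letting $m \to \infty$, we obtain
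\begin{equation}\label{eq:lower}
\delta^{d-1}(a\gamma - b\delta) \ \le \ \sum_{j=0}^r \binom{r}{j}\, f_{j+1}(t + jk\delta).
\end{equation}
Now choose $\delta$ so small that $b\delta < a\gamma$ and $t + rk\delta < \eps$. Then one of the terms on the right is positive, and its argument lies in $(0,\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:some}, at least one of $f_1, \dots, f_d$ is positive at arbitrarily small positive rational numbers. Let $i$ be the \emph{largest} index with this property. There is then an $\eps > 0$ such that $f_q$ vanishes on $(0,\eps) \cap \Q$ for all $q > i$.

Let $s_1, \dots, s_r$ now denote sections of $\OO_X(A)$ with no common zero, and put $t_0 = \eps/r$. Given a rational $t \in (0,t_0)$, pick a rational $u \in (0,t)$ with $f_i(u) > 0$. For a large factorial $m$, put $p = m(t-u)$. The sections $s_1^p, \dots, s_r^p$ generate the unit ideal, so Lemma~\ref{lem:koszul} applies with $J = \OO_X$, $B = pA$ and $M = m(L-uA)$. Dividing by $m^d$ and letting $m \to \infty$, we get
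\begin{equation}\label{eq:shift}
f_i(u) \ \le \ \sum_{j=1}^r \binom{r}{j}\, f_{i+j-1}\big(u + j(t-u)\big).
\end{equation}
Since $0 < u + j(t-u) \le rt < \eps$, the terms with $j \ge 2$ vanish. What remains is $0 < f_i(u) \le r f_i(t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
By \ref{fact:Kur} we have $\hhat^i(L-tA) \ge d!\, f_i(t)$, so (i) follows from Theorem~\ref{thm:main}.

For (ii), Serre vanishing shows that the $\hhat^i$ with $i > 0$ vanish at the rational points of the ample cone. This cone is open, so by continuity they vanish on all of it. Conversely, let $U$ be an open neighborhood of a class $\xi$ that is not ample. For small $t > 0$ the class $\xi - tA$ lies in $U$, and by \ref{fact:nef} it is negative on some curve. Both conditions are open, so $U$ contains the class of a $\Q$-divisor $L$ that is not ample. By Theorem~\ref{thm:main}, some $\hhat^i$ with $i > 0$ is positive at $L - uA$ for all small rational $u > 0$, and hence at a point of $U$.
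\end{proof}

\begin{rmk}
The proof of Theorem~\ref{thm:main} involves no general choices and no assumption on the characteristic. The facts \ref{fact:nef}--\ref{fact:powers} hold over any field, with degrees taken relative to that field, and therefore so does Theorem~\ref{thm:A}. In particular this recovers Murayama's criterion \cite[Theorem B]{Mur} for $\Q$-divisors.
\end{rmk}

\begin{rmk}
If one grants \ref{fact:Kur}, the argument also covers $\R$-divisors. For a $\Q$-divisor $L$, letting $m$ run over the multiples of a fixed common denominator proves \eqref{eq:lower} and \eqref{eq:shift} with $\hhat^i(L-tA)/d!$ in place of $f_i(t)$. The constants $a$, $b$, $k$, $r$ depend only on $X$, $A$ and $C$. By continuity, both inequalities therefore persist when $L$ and the parameters are real, provided that $\gamma > 0$ in \eqref{eq:lower}. The same two steps then show that if $\xi \in N^1(X)_\R$ is not ample, there is a single $i > 0$ with $\hhat^i(\xi - tA) > 0$ for all sufficiently small real $t > 0$.
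\end{rmk}

\end{document}
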